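\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Laf}{\mathrm{Laf}}
\newcommand{\iLaf}{\mathrm{iLaf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\OO}{\mathbb O}
\newcommand{\Zp}{\Z[1/p]}
\newcommand{\Zbar}{\overline{\Z}[1/p]}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}

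\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The components of the Lafforgue variety and rationality of reducibility points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Lafforgue variety of a module-finite algebra over an arbitrary commutative ring, using traces in every characteristic. For a reductive $p$-adic group this gives a scheme over $\Zp$ parametrizing the irreducible smooth representations, and we determine its irreducible components. Over an algebraically closed field they are indexed by the representations of Levi subgroups that are not parabolically induced, and the normalization of each is the quotient of a torus by a finite group.

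As an application, the reducibility locus of every induced family is a finite union of cosets of subtori. Over $\C$ we show that cuspidal reducibility points are always rational, by proving that the Hecke algebra parameters of every Bernstein block are powers of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bernstein theory}

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$, whose residue field has characteristic $p$ and cardinality $q$. For a Levi subgroup $M$, let $M^0$ be the subgroup generated by the compact subgroups, $\Lambda_M=M/M^0$, and $X(M)$ the torus of characters of $\Lambda_M$. We write $\sigma\chi$ for the twist of a representation $\sigma$ by $\chi\in X(M)$.

The Bernstein variety \cite{Ber} is completely explicit. Its points are the conjugacy classes of cuspidal data, and each component is the quotient of a torus by a finite group. However, several irreducible representations can lie over the same point. Our aim is an equally explicit description of a variety that separates them.

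\subsection{The Lafforgue variety}

L.~Lafforgue predicted that the irreducible representations form a dense open subset of the spectrum of the ring generated by the functions $\pi\mapsto\tr\pi(f)$, see \cite[\S1.2]{Psa}. The main theorem of Psaromiligkos \cite[Theorem 1.1]{Psa} concerns an algebra over a field which is finite over a finitely generated central subalgebra $A$. It realizes the simple modules as a dense open subscheme of a finite $A$-scheme, using a non-commutative Hilbert scheme and, in positive characteristic, determinants in place of traces. We begin by removing the field, the hypothesis on $A$, and the determinants.

\begin{theorem}\label{exist}
Let $A$ be any commutative ring and $R$ an $A$-algebra that is finite as an $A$-module. The functor of Azumaya quotients of $R$ is represented by an $A$-scheme $\iLaf_{R/A}$, whose geometric points are the simple modules. Let $\Laf_{R/A}$ be the spectrum of the $A$-algebra of functions on $\iLaf_{R/A}$ generated by the traces and by the idempotents recording the dimension.

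Then $\Laf_{R/A}$ is finite over $A$, and $\iLaf_{R/A}$ is a quasi-compact, schematically dense open subscheme of it. In dimension $d$, the complement is the zero set of the $d^2\times d^2$ minors of the trace form.
\end{theorem}

This statement is close to classical work. The method goes back to Artin \cite{Art} and Procesi \cite{Pro}, related results over a general base are due to Rouquier \cite{Rou} and Chenevier \cite{Che}, and discriminant ideals are used in this way in \cite{BY}. Together with the finiteness theorem of Dat, Helm, Kurinczuk and Moss, it gives schemes $\iLaf_{G,B}\subseteq\Laf_{G,B}$ for every $\Zp$-algebra $B$, see subsection 3.3. Our main results say what these schemes are.

\subsection{Primitive data}

Let $k$ be an algebraically closed field of characteristic different from $p$. Borrowing a term from finite groups \cite{HHM}, we call an irreducible representation over $k$ \emph{primitive} if it is not isomorphic to a representation induced from a proper parabolic subgroup. Cuspidal representations, characters and complex discrete series are examples. A \emph{primitive datum} is a pair $(M,\sigma)$ of a Levi subgroup and a primitive representation of it. Its \emph{inertial class} is its class under conjugation and unramified twisting.

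Let $\Lambda_\sigma\subseteq\Lambda_M$ be generated by the cosets of $M^0$ on which the distribution character of $\sigma$ is not zero. The torus $T_\sigma=\Spec k[\Lambda_\sigma]$ parametrizes the twists of $\sigma$. It carries an action of the group $W_\sigma$ of elements of $N_G(M)/M$ that send $\sigma$ to one of its twists. Let $C_\sigma\subseteq\Laf_{G,k}$ be the closure of the set of irreducible members of the family $i_M^G(\sigma\chi)$, $\chi\in X(M)$.

\begin{theorem}\label{main}
\begin{enumerate}[leftmargin=*]
\item The map $(M,\sigma)\mapsto C_\sigma$ is a bijection from the inertial classes of primitive data to the irreducible components of $\Laf_{G,k}$. An irreducible representation lies on $C_\sigma$ if and only if it is isomorphic to some $i_M^G(\sigma\chi)$.
\item The normalization of $C_\sigma$ is $T_\sigma/W_\sigma$. Thus the $k$-points of the normalization of $\Laf_{G,k}$ are the conjugacy classes of primitive data.
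\item Let $k=\overline\Q$, and twist $\sigma$ so that its central character has finite order. The closure of $C_\sigma$ in $\Laf_{G,\Zbar}$ has normalization $\Spec\Zbar[\Lambda_\sigma]^{W_\sigma}$. Every other component of $\Laf_{G,\Zbar}$ is a component of $\Laf_{G,\overline{\mathbb F}_\ell}$ for a prime $\ell$, and in each depth only finitely many $\ell$ occur.
\end{enumerate}
\end{theorem}

So the Lafforgue variety is, up to normalization, Bernstein's variety with ``cuspidal'' replaced by ``primitive''. The picture resembles Borho's description of sheets by rigid nilpotent orbits \cite{Bor}. One consequence is that in each depth there are finitely many primitive representations up to twist. Over $\C$, such finiteness was proved in \cite[Proposition 3.1]{BDK} for the smaller class of representations that are not linear combinations of induced ones.

Our main tool is a decomposition of irreducible representations by the slopes of their exponents, Theorem \ref{slope}. It is modelled on Dat's Langlands classification over valued fields \cite{Dat05}, from which we also take the idea of proving generic irreducibility with a valuation. Related reduction theorems over $\C$ are in \cite{Lus} and \cite{Luo}.

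\subsection{Irreducibility of induced representations}

Over $\C$ we can also locate the components above the Bernstein variety. A supercuspidal representation of a maximal Levi subgroup has two real parameters $q_\alpha,q_{\alpha*}\ge1$, which determine its reducibility points, see subsection 5.1. The numbers $q_\alpha q_{\alpha*}^{\pm1}$, for the Levi subgroups of $G$, are the parameters of the affine Hecke algebras of the Bernstein blocks \cite[\S1]{Sol}. Let $\U\subset\C^\times$ be the group of numbers $\zeta p^s$, with $\zeta$ a root of unity and $s\in\Q$.

\begin{theorem}\label{rational}
Let $k=\C$.
\begin{enumerate}[leftmargin=*]
\item The numbers $q_\alpha q_{\alpha*}$ and $q_\alpha q_{\alpha*}^{-1}$ are always integral powers of $p$.
\item If a primitive representation has a central character of finite order, then the central character of its cuspidal support takes values in $\U$.
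\end{enumerate}
\end{theorem}

Lusztig conjectured that the numbers in (1) are powers of $q$, see \cite[Introduction]{Sol}. We obtain this assertion for all $G$ when $q=p$, for instance over $\Q_p$. For other $F$ we fall short of it, but we do obtain the rationality of the reducibility points. This rationality was known for generic representations \cite{Sha}, for most simple groups \cite{Sol}, and for tame groups with $p$ prime to the order of the Weyl group \cite{Oha}. For arbitrary $G$, the closest result we know is that elliptic representations with algebraic central character are defined over $\overline\Q$ \cite{KSV}. Our proof uses neither types nor a classification of groups.

For an irreducible representation $\sigma$ of $M$, let $\Red(\sigma)\subseteq X(M)$ be the set of $\chi$ for which $i_M^G(\sigma\chi)$ is reducible. In \cite[Theorem 1.3]{Psa} this set is described by a discriminant, for complex cuspidal $\sigma$ and away from a singular locus. We determine its shape in general.

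\begin{theorem}\label{red}
For any $k$ and any irreducible $\sigma$, the set $\Red(\sigma)$ is a finite union of cosets $\chi_0X(L)$, for Levi subgroups $L\supsetneq M$.

Suppose that $k=\C$ and that $\sigma$ is primitive with a central character of finite order. Then the $\chi_0$ can be chosen with values in $\U$. Moreover, $i_M^G(\sigma\chi)$ is irreducible unless $\chi(\alpha^\vee(\varpi))\in\U$ for some root $\alpha$ outside $M$, where $\varpi$ is a uniformizer.
\end{theorem}

We do not classify the primitive representations. Nor do we determine the nilpotents of $\Laf_{G,k}$ or the fibers of its normalization.

\subsection{Outline}

Section 2 collects what we need about Hecke algebras. Section 3 proves Theorem \ref{exist}, and apart from its last subsection can be read on its own. Section 4 establishes the slope decomposition. In Section 5 we prove Theorem \ref{rational}, in Section 6 Theorem \ref{main}, and in Section 7 Theorem \ref{red}. Section 6 does not depend on Section 5.

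\section{Hecke algebras}

\subsection{Induction and exponents}

Both $k$ and $\Omega$ denote algebraically closed fields of characteristic different from $p$, with compatible square roots of $q$. Representations are smooth, and the functors $i_P$ and $r_P$ are normalized.

Fix a minimal parabolic subgroup with Levi factor $M_0$, and let $W$ be the relative Weyl group. Our Levi subgroups contain $M_0$, and roots are relative roots. Let $Y_M$ be the cocharacter lattice of the split center of $M$, embedded in $M$ by evaluation at $\varpi$. It has finite index in $\Lambda_M$ and is cocompact in the center of $M$. Put $Y=Y_{M_0}$, with dominant part $Y^+$. Then $\Lambda_M\otimes\Q$ is the quotient of $Y\otimes\Q$ by the span of the coroots of $M$.

We use the following facts from \cite[Chapter II]{Vig}. An irreducible representation $\pi$ is admissible and has only scalar endomorphisms. Hence it has a central character $\omega_\pi$ and stays irreducible under extension of scalars. It embeds in $i_Q\rho$ for some irreducible cuspidal $\rho$. The functors $i_P,r_P$ are exact and preserve finite length. For standard $P=MN$ and $P'=M'N'$, the geometric lemma filters $r_Pi_{P'}\tau$ by the representations
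\begin{equation}\label{geom}
i^M_{M\cap wP'}\bigl(w\,r^{M'}_{M'\cap w^{-1}P}\,\tau\bigr),
\end{equation}
where $w$ runs over the shortest representatives of $W_M\backslash W/W_{M'}$.

An \emph{exponent} of $\pi$ along a standard $P=MN$ is the character by which $Y_M$ acts on an irreducible subquotient of $r_P\pi$.

\subsection{Hecke algebras of compact open subgroups}

For an open pro-$p$ subgroup $K$, let $\cH_K$ be the algebra of compactly supported $K$-biinvariant distributions with coefficients in $\Zp$. It has unit $e_K$, and we put $[g]=e_Kge_K$. There are arbitrarily small $K$ with the following properties, and we only use these. See \cite[\S2.1]{Ber}, \cite[\S4.1]{Cas} and \cite[Chapter II]{Vig}.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item We have $[y][y']=[yy']$ for $y,y'\in Y^+$. If $\mathcal C$ is the span of these elements, then $\cH_K=\sum_iu_i\,\mathcal C\,u_i'$ for finitely many $u_i,u_i'\in\cH_K$.
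\item Let $y\in Y^+$ have centralizer $M$, let $P=MN$ be standard, and let $\pi$ be admissible. The map $\pi^K\to(r_P\pi)^{K\cap M}$ is surjective and intertwines $[y]$ with $\delta_P^{1/2}(y)y$. On its kernel $[y]$ is nilpotent.
\end{enumerate}

\subsection{Finiteness}

The category of representations over $\Zp$ is the product of its subcategories of given depth $r$, and each factor has a finitely generated projective generator \cite[Appendix A]{Dat09}. Let $\varepsilon_r$ be the central idempotent of depth $r$. For each $r$ we fix $K$ so small that $V_r=\varepsilon_r\Zp[G/K]$ is a projective generator. Put $\cH_r=\varepsilon_r\cH_K$ and let $Z_r$ be its center, which is the center of the depth $r$ category. Over any $\Zp$-algebra $B$, taking $K$-invariants identifies representations of depth $r$ with $\cH_r\otimes B$-modules.

\begin{theorem}[{\cite[Theorem 1.2]{DHKM2}, \cite[Corollary 1.5]{DHKM1}}]\label{dhkm}
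The ring $Z_r$ is finitely generated and $\cH_r$ is a finite $Z_r$-module. Over any noetherian $\Zp$-algebra, Jacquet functors preserve admissibility.
\end{theorem}

On an irreducible $\pi$ of depth $r$ over $\Omega$, the center acts by a homomorphism $\zeta_\pi:Z_r\to\Omega$. The next lemma is a variant of \cite[Corollary 1.6]{DHKM1}.

\begin{lemma}\label{integral}
Let $\cO\subseteq\Omega$ be a subring which contains $1/p$ and is integrally closed in $\Omega$. For an irreducible $\pi$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\zeta_\pi(Z_r)\subseteq\cO$.
\item Every exponent of $\pi$ takes values in $\cO^\times$.
\item Every exponent of $\pi$, along any standard $P=MN$, sends $Y_M\cap Y^+$ into $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). The first part of Theorem \ref{dhkm} remains true when $K$ is shrunk, so $V_r$ is admissible over $Z_r$. By the second part, so is its Jacquet module. On the invariants of an open pro-$p$ subgroup of $M$ in this module, each $y\in Y_M$ therefore satisfies a monic polynomial over $Z_r$. As $\pi$ is a quotient of $V_r\otimes_{Z_r}\Omega$, the values of its exponents are integral over $\cO$. The normalization is harmless because $\sqrt q\in\cO^\times$. Using both $y$ and $y^{-1}$, we get (b), which clearly implies (c).

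Assume (c). By (H2), each $[y]$ with $y\in Y^+$ has eigenvalues in $\cO$ on $\pi^K$, and so is integral over $\cO$. The monoid $Y^+$ is finitely generated. By (H1), the image of $\cH_K\otimes\cO$ in $\End(\pi^K)$ is then a finite $\cO$-module. The scalars in this ring are integral over $\cO$, which gives (a).
\end{proof}

\section{The Lafforgue variety}

Let $A$ be a commutative ring and $R$ an $A$-algebra generated as a module by $r_1,\dots,r_n$. We write $R_B=R\otimes_AB$.

\subsection{Azumaya quotients}

\begin{definition}
For $d\ge1$ and a commutative $A$-algebra $B$, let $\iLaf^d(B)$ be the set of two-sided ideals $I\subseteq R_B$ such that $R_B/I$ is an Azumaya $B$-algebra of rank $d^2$. We put $\iLaf_{R/A}=\bigsqcup_d\iLaf^d$. Only the $d$ with $d^2\le n$ contribute.
\end{definition}

By Burnside's theorem, the points of $\iLaf^d$ over an algebraically closed field are the simple modules of dimension $d$.

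Let $\V=\Spec\operatorname{Sym}_A(R)$. Its $B$-points are the $B$-linear forms $t$ on $R_B$. Let $U_d\subseteq\V$ be the quasi-compact open set where some $d^2\times d^2$ minor of the matrix $(t(r_ir_j))$ is nonzero. The reduced trace defines a morphism of functors $\iLaf^d\to\V$.

\begin{proposition}\label{immersion}
This morphism identifies $\iLaf^d$ with a closed subscheme of $U_d$.
\end{proposition}

\begin{proof}
On an Azumaya algebra the form $\trd(xy)$ is perfect, and dual bases $x_i,x_i^*$ satisfy $\sum_ix_iyx_i^*=\trd(y)$. Both facts can be checked on matrix algebras, and they hold in every characteristic. So the morphism lands in $U_d$. It is injective, since $I$ is the radical $I_t$ of the form $t(xy)$.

We describe the image by successive closed conditions on $t\in U_d(B)$. First require that $t(xy)=t(yx)$ and that the minors of size $d^2+1$ vanish. Then $I_t$ is a two-sided ideal and $S=R_B/I_t$ is locally free of rank $d^2$. Its formation commutes with base change, and $t$ induces a perfect form on it.

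Next require that $\sum_ix_iyx_i^*=t(y)$ for all $y\in S$, with $x_i,x_i^*$ local dual bases for this form. The endomorphisms $y\mapsto t(ay)b$ span $\End_B(S)$, and they now equal $y\mapsto\sum_ix_iayx_i^*b$. Hence $S\otimes S^{\mathrm{op}}\to\End_B(S)$ is surjective, and so bijective by rank. Thus $S$ is Azumaya. The last condition is $t=\trd$.
\end{proof}

\begin{lemma}\label{traces}
Over an algebraically closed field, a module $V$ of dimension $d\geq1$ is simple if and only if its trace lies in $U_d$. A simple module is determined by its trace, which is not zero.
\end{lemma}

\begin{proof}
The trace form factors through the image of the algebra in $\End(V)$. It has rank $d^2$ exactly when this image is all of $\End(V)$, and its radical is then the annihilator of $V$.
\end{proof}

\subsection{The ring of traces}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\Laf^d$ be the scheme-theoretic image of $\iLaf^d$ in $\V$. Its ring of functions is generated by the traces, so $\Laf_{R/A}=\bigsqcup_d\Laf^d$. The immersion of Proposition \ref{immersion} is quasi-compact, so its scheme-theoretic image can be computed on open sets. Hence $\Laf^d\cap U_d=\iLaf^d$, and this open subscheme is schematically dense.

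For finiteness it is enough to show that each $\tr(r_j)$ is integral over $A$. Choose a monic polynomial over $A$ that kills $r_j$, with formal roots $\xi_i$. By symmetry,
\[g(X)=\prod_{i_1,\dots,i_d}(X-\xi_{i_1}-\dots-\xi_{i_d})\]
is a monic polynomial over $A$. The function $g(\tr(r_j))$ vanishes at all geometric points of the quasi-compact scheme $\iLaf^d$, so a power of it is zero.
\end{proof}

The formation of $\iLaf_{R/A}$ commutes with all base changes, and that of $\Laf_{R/A}$ with flat ones.

\begin{remark}
Over a field of characteristic zero, $\tr(1)$ already records the dimension, and the reduced ring of $\Laf_{R/A}$ is the ring of traces of \cite[\S1.2]{Psa}. The image of the whole Hilbert scheme, which is used in \cite[\S3]{Psa}, can have further components that must be discarded to obtain density. For $R=k\times k$ and $A=k$, the regular module gives one.
\end{remark}

\subsection{The Lafforgue variety of $G$}

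\begin{definition}
For a $\Zp$-algebra $B$, we put $\Laf_{G,B}=\bigsqcup_r\Laf_{\cH_r\otimes B/Z_r\otimes B}$, and we define $\iLaf_{G,B}$ in the same way.
\end{definition}

By Theorems \ref{exist} and \ref{dhkm}, $\Laf_{G,B}$ is finite over $\bigsqcup_r\Spec(Z_r\otimes B)$. The $\Omega$-points of $\iLaf_{G,B}$ are the irreducible representations of $G$ over $\Omega$. Our results hold for any choice of the subgroups $K$ in subsection 2.3.

We record a consequence of Lemma \ref{traces} for the lattice $\Lambda_\sigma$, defined as in the introduction for any irreducible representation $\sigma$ of $M$ over $k$.

\begin{lemma}\label{twists}
The lattice $\Lambda_\sigma$ contains $Y_M$. For $\chi,\chi'\in X(M)(\Omega)$ with $\Omega\supseteq k$, we have $\sigma\chi\cong\sigma\chi'$ if and only if $\chi$ and $\chi'$ agree on $\Lambda_\sigma$.
\end{lemma}

\begin{proof}
The set of cosets on which the character of $\sigma$ is not zero is nonempty and stable under $Y_M$. If $f$ is supported on a coset $c$, then
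\begin{equation}\label{coset}
\tr(\sigma\chi)(f)=\chi(c)\tr\sigma(f).
\end{equation}
It remains to use that traces determine irreducible representations.
\end{proof}

If $w\sigma\cong\sigma\chi_w$, then $w$ preserves $\Lambda_\sigma$ and acts on $T_\sigma$ by $\chi\mapsto\chi_w\cdot w\chi$. This is the action of $W_\sigma$ in Theorem \ref{main}.

\section{The slope decomposition}

\subsection{Gauges}

Let $v$ be a homomorphism from $\Omega^\times$ onto a totally ordered $\Q$-vector space $\Gamma$, with $v(p)=0$. Put $\fa=\Hom(Y,\Gamma)$, and let $\fa_M$ be the subspace that kills the coroots of $M$. Restriction identifies $\fa_M$ with $\Hom(Y_M,\Gamma)$.

The usual facts on chambers hold in $\fa$, with the usual proofs. Each $W$-orbit has one antidominant element, whose stabilizer is generated by simple reflections. If $\nu$ is dominant, then $\nu-w\nu$ is a combination of simple roots with non-negative coefficients. We also need that, for $\lambda\in\fa_M$,
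\begin{equation}\label{restr}
w\lambda|_{Y_M}=\lambda|_{Y_M}\quad\Longrightarrow\quad w\lambda=\lambda.
\end{equation}
To see this, compose with $\Q$-linear forms on $\Gamma$ to reduce to $\Gamma=\Q$. Then $\lambda$ is the orthogonal projection of $w\lambda$ to $\fa_M$, and the two have the same length.

\begin{definition}
The \emph{slope} of an irreducible cuspidal representation $\rho$ of $L$ is $\lambda_\rho=v\circ\omega_\rho\in\fa_L$. For $\pi$ of finite length, $\Sl(\pi)$ is the set of slopes of the irreducible cuspidal subquotients of all $r_Q\pi$, with $Q$ standard.
\end{definition}

This set is finite, and nonempty if $\pi\ne0$. If $\tau$ is an irreducible subquotient of $r_P\pi$, then $\Sl(\tau)\subseteq\Sl(\pi)$, and every slope of $\tau$ restricts to $v\circ\omega_\tau$ on $Y_M$. Twisting by $\chi\in X(G)(\Omega)$ translates the slopes by $v\circ\chi$, which can be any element of $\fa_G$.

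\begin{definition}
We call $v$ a \emph{gauge} if the following hold for $G$ and for each of its standard Levi subgroups.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item If $Q$ is standard and $\rho$ is irreducible cuspidal, then $\Sl(i_Q\rho)\subseteq W\lambda_\rho$.
\item Let $\tau$ be irreducible, and suppose that $r_Q\tau$ has an irreducible cuspidal subquotient for a maximal standard $Q$. If $\Sl(\tau)=\{\nu\}$ with $\nu$ dominant, then $\nu\in\fa_G$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{valgauge}
Every valuation $v$ of $\Omega$ with $v(p)=0$ is a gauge.
\end{proposition}

\begin{proof}
We apply Lemma \ref{integral} to the valuation ring $\cO$.

For (G1), by \eqref{geom} applied in $G$ it suffices to show, in every reductive group, that an irreducible cuspidal subquotient $\rho_1$ of $i_Q\rho$ has $\lambda_{\rho_1}=\lambda_\rho$. Twist so that $\lambda_{\rho_1}=0$. Then $\zeta_{\rho_1}$ takes values in $\cO$. The finite length representation $i_Q\rho$ is the direct sum of its generalized eigenspaces for the center. So it has an irreducible subrepresentation $\pi$ with $\zeta_\pi=\zeta_{\rho_1}$, and the exponents of $\pi$ take values in $\cO^\times$. By Frobenius reciprocity $\omega_\rho$ gives one of them. Hence $\lambda_\rho=0$.

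For (G2), twist so that $\nu$ vanishes on $Y_G$. Modulo $Y_G\otimes\Q$, an element of $Y^+$ is a non-negative combination of simple coroots, so $\nu\ge0$ on $Y^+$. Thus $\tau$ satisfies condition (c) of Lemma \ref{integral}, and (b) gives $\nu=0$.
\end{proof}

\subsection{The decomposition}

Fix a gauge $v$. Let $\lambda\in\fa$ be antidominant, and let $P=MN$ be the standard parabolic subgroup whose Levi factor has the roots $\alpha$ with $\lambda(\alpha^\vee)=0$. For a finite length representation $J$ of $M$, let $J_\lambda$ be the sum of the generalized eigenspaces of $Y_M$ for the characters $\omega$ with $v\circ\omega=\lambda|_{Y_M}$. This is a direct summand, and it is exact in $J$.

\begin{lemma}\label{piece}
Let $P'=M'N'$ be standard and let $\tau'$ be an irreducible representation of $M'$ with a single slope $\lambda'\in\fa_{M'}$. If $w\lambda'=\lambda$, then $wM'\subseteq M$ and
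\[(r_Pi_{P'}\tau')_\lambda\cong i^M_{M\cap wP'}(w\tau').\]
\end{lemma}

\begin{proof}
On the term of \eqref{geom} indexed by $u$, every eigencharacter $\omega$ of $Y_M$ satisfies $v\circ\omega=u\lambda'|_{Y_M}$. By \eqref{restr}, the term contributes only if $u\lambda'=\lambda$, that is, $u\in W_Mw$. For such $u$, the element $\lambda$ kills the coroots of $uM'$. So $uM'\subseteq M$, and the term is the one stated.
\end{proof}

\begin{theorem}\label{slope}
\begin{enumerate}[leftmargin=*]
\item The slopes of an irreducible representation $\pi$ lie in one $W$-orbit. The antidominant element $\lambda_\pi$ of this orbit is itself a slope of $\pi$.
\item The functor $i_P$ gives a bijection from the irreducible representations $\tau$ of $M$ with $\Sl(\tau)=\{\lambda\}$ to the irreducible representations $\pi$ of $G$ with $\lambda_\pi=\lambda$. Its inverse is $\pi\mapsto(r_P\pi)_\lambda$.
\end{enumerate}
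\end{theorem}

\begin{proof}
(1) The first assertion follows from (G1). Fix a strictly dominant $y_0\in Y$, and choose $\nu\in\Sl(\pi)$ with $\nu(y_0)$ minimal. It is the slope of a cuspidal subquotient $\rho$ of some $r_Q\pi$, where $Q$ has Levi factor $L$.

Suppose that $\nu(\alpha^\vee)>0$ for a simple root $\alpha$. Let $Q'$ be the standard parabolic subgroup whose Levi factor $L'$ is obtained by adding $\alpha$ to the simple roots of $L$. Then $\nu$ is dominant for $L'$ and $\nu\notin\fa_{L'}$. Choose an irreducible subquotient $\tau$ of $r_{Q'}\pi$ such that $\rho$ occurs in $r_{Q\cap L'}\tau$. By (G1) for $L'$, we have $\Sl(\tau)\subseteq W_{L'}\nu\cap\Sl(\pi)$. Every element of $W_{L'}\nu$ other than $\nu$ takes a smaller value at $y_0$. So $\Sl(\tau)=\{\nu\}$, contradicting (G2) for $L'$. Hence $\nu$ is antidominant.

(2) Let $\pi$ be irreducible with $\lambda_\pi=\lambda$. By (1), $\lambda$ is the slope of a cuspidal subquotient of a Jacquet module for some standard Levi subgroup $L$. Since $\lambda\in\fa_L$, we have $L\subseteq M$, and therefore $(r_P\pi)_\lambda\ne0$.

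Now let $\tau$ be irreducible with $\Sl(\tau)=\{\lambda\}$. By (G1), every constituent $\pi$ of $i_P\tau$ has $\lambda_\pi=\lambda$, and so contributes to $(r_Pi_P\tau)_\lambda$. By Lemma \ref{piece}, the latter is $\tau$. Thus $i_P\tau$ is irreducible and determines $\tau$.

Conversely, given $\pi$, let $\tau$ be an irreducible quotient of $(r_P\pi)_\lambda$. Its slopes lie in $W\lambda$ and agree with $\lambda$ on $Y_M$, so $\Sl(\tau)=\{\lambda\}$ by \eqref{restr}. Frobenius reciprocity gives a nonzero map from $\pi$ to the irreducible representation $i_P\tau$.
\end{proof}

\subsection{Primitive representations}

\begin{corollary}\label{prim}
\begin{enumerate}[leftmargin=*]
\item If $\sigma$ is primitive and $\omega_\sigma$ has finite order, then $\Sl(\sigma)=\{0\}$ for every gauge.
\item For $k\subseteq\Omega$, the primitive representations over $\Omega$ are exactly the twists $\sigma_\Omega\chi$, with $\sigma$ primitive over $k$ and $\chi\in X(G)(\Omega)$.
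\end{enumerate}
\end{corollary}

\begin{proof}
(1) In Theorem \ref{slope}(2) we must have $M=G$. So $\sigma$ has a single slope, which lies in $\fa_G$ and equals $v\circ\omega_\sigma=0$.

(2) Twist a primitive representation over $\Omega$ so that $Y_G$ acts trivially. Its central character then has finite order. By (1), Proposition \ref{valgauge} and Lemma \ref{integral}, the image of $Z_r$ lies in every valuation ring of $\Omega$ containing $k$, and hence in $k$. Simple modules of the finite-dimensional algebra $\cH_r\otimes_{Z_r}k$ over $\Omega$ are defined over $k$. So our representation is $\sigma_\Omega$ for some $\sigma$, which is clearly primitive.

Conversely, suppose that $\sigma_\Omega\cong i_P\tau$. Then $\tau$ is an irreducible quotient of $(r_P\sigma)_\Omega$, so it comes from a representation $\tau_0$ over $k$. Comparing traces gives $\sigma\cong i_P\tau_0$.
\end{proof}

\section{Rationality of reducibility points}

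In this section the coefficient field is $\C$. We first use the Plancherel formula to show that the parameters are rational numbers, and then Section 4 to show that they are units away from $p$.

\subsection{The $\mu$-function}

Let $Q=LN$ be a maximal standard parabolic subgroup and $\rho$ an irreducible supercuspidal representation of $L$. The group $N_G(L)/L$ has at most one nontrivial element $w$, which inverts the infinite cyclic group $Y_L\cap G^0$. Let $h$ generate the kernel of $\Lambda_\rho\to\Lambda_G$. By Lemma \ref{twists}, the number $z=\chi(h)$ determines $\rho\chi$ up to twisting by $X(G)$.

We recall results of Harish-Chandra and Silberger, from \cite[\S5.4]{Sil1} and \cite[Theorem 1.6]{Sil2}. See also \cite[\S7.1]{Cas} and \cite[\S1]{Sol}.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item Suppose that a twist of $\rho$ by $X(G)$ is unitary. Then $i_Q\rho$ has no essentially square-integrable constituent, and it is reducible only if $w$ exists and $w\rho\cong\rho$.
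\item Otherwise, $i_Q\rho$ is reducible if and only if the $\mu$-function has a pole at $\rho$. In that case there are two constituents. Their nonzero Jacquet modules for proper standard parabolic subgroups are $\rho$ and $w\rho$, one for each, and exactly one constituent is essentially square-integrable.
\item If $\mu$ is not constant on the twists of $\rho$, then after twisting $\rho$ is unitary, $w\rho\cong\rho$, and
\begin{equation}\label{mu}
\mu(\rho\chi)=\mu(z)=c\,\frac{(1-z^2)(1-z^{-2})}{(1-a^{-1}z)(1-a^{-1}z^{-1})(1+b^{-1}z)(1+b^{-1}z^{-1})}
\end{equation}
for real numbers $c>0$ and $a,b\ge1$.
\end{enumerate}
The parameters of Theorem \ref{rational} are $q_\alpha=a$ and $q_{\alpha*}=b$. Both are $1$ if $\mu$ is constant.

Assume that we are in case (R3). Let $\fs$ be the Bernstein block of $(L,\rho)$, with central idempotent $\varepsilon_\fs$, and write $\pi_z=i_Q(\rho\chi)$. Up to twist, the square-integrable representations in $\fs$ are a constituent $\St_a$ at $z=a^{\pm1}$ if $a>1$, and a constituent $\St_b$ at $z=-b^{\pm1}$ if $b>1$.

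Normalize the Haar measure so that compact open subgroups have rational volumes. Let $f=\varepsilon_\fs f$ be an element of the Hecke algebra $\cH(G)$ whose traces are invariant under twisting by $X(G)$. After rescaling $c$, the Plancherel formula \cite[Th\'eor\`eme VIII.1.1]{Wal} reads
\begin{equation}\label{planch}
f(1)=\oint_{|z|=1}\tr\pi_z(f)\,\mu(z)\frac{dz}{2\pi iz}+d_a\tr\St_a(f)+d_b\tr\St_b(f),
\end{equation}
with constants independent of $f$. We put $d_a=0$ if $a=1$, and $d_b=0$ if $b=1$.

Fix a dominant $y\ne1$ in $Y_L\cap G^0$. As $w\rho\cong\rho$, we have $\omega_\rho(y)^2=1$. Replacing $y$ by its square, and $h$ by its inverse if necessary, we arrange that $y$ acts on $\rho\chi$ by $z^e$ with $e$ positive and even. By Casselman's criterion, $y$ acts on $r_Q\St_a$ by $a^{-e}$ and on $r_Q\St_b$ by $b^{-e}$.

\subsection{Ranks of projective representations}

We use two general results. First, every finitely generated complex representation has a finite resolution by finitely generated projective ones \cite{Ber92}. Second, the Grothendieck group of finitely generated projective representations is generated by those induced from compact open subgroups. This is due to Dat \cite{Dat00} after tensoring with $\Q$, and to Bartels and L\"uck \cite[\S1]{BL} integrally and for all $F$.

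\begin{lemma}\label{masses}
The numbers $d_a$, $d_b$ and $m=\oint_{|z|=1}\mu(z)\frac{dz}{2\pi iz}$ are rational.
\end{lemma}

\begin{proof}
Present a finitely generated projective representation $\Pi$ by an idempotent matrix over $\cH(G)$, and let $f$ be the sum of the diagonal entries. Evaluation at $1$ is a trace on $\cH(G)$, so $\Pi\mapsto f(1)$ is additive on the Grothendieck group. If $\Pi$ is induced from a representation $\xi$ of a compact open subgroup $K'$, then $f(1)=\dim\xi/\mathrm{vol}(K')$. Hence $f(1)\in\Q$ for every $\Pi$.

We also have $\tr\pi(f)=\dim\Hom(\Pi,\pi)$. Being an integer, this trace is constant in each family of twists, so \eqref{planch} applies when $\Pi$ lies in $\fs$. Put $E(V,\pi)=\sum_j(-1)^j\dim\Ext^j(V,\pi)$. Using resolutions, we get for every finitely generated $V$ in $\fs$ that $E(V,\pi_z)$ is independent of $z$ and that
\begin{equation}\label{euler}
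m\,E(V,\pi_z)+d_aE(V,\St_a)+d_bE(V,\St_b)\in\Q.
\end{equation}

Suppose that $a>1$, and take $V=\St_a\otimes\C[\Lambda_G]$. The function $z+z^{-1}$ belongs to the Bernstein center of $\fs$. It acts on $V$ by $a+a^{-1}$, and by different scalars on $\St_b$ and on $\pi_z$ for $|z|=1$. So only the middle term of \eqref{euler} survives. We show that $E(V,\St_a)\ne0$.

Let $\rho_1=r_Q\St_a$ and $\rho_2=w\rho_1$. By (R2) and Frobenius reciprocity there are exact sequences
\[0\to\St_a\to i_Q\rho_1\to J\to0,\qquad 0\to J\to i_Q\rho_2\to\St_a\to0.\]
Moreover $\Ext^j_G(V,i_Q\rho_l)=\Ext^j_L(\rho_1\otimes\C[\Lambda_G],\rho_l)$. For $l=2$ this vanishes, since $y$ acts by different scalars on the two arguments. For $l=1$ it vanishes when $j\ge2$. Indeed, $\Lambda_L\to\Lambda_G$ is onto with infinite cyclic kernel, so $\rho_1\otimes\C[\Lambda_G]$ has a two-term resolution by the projective representation $\rho_1\otimes\C[\Lambda_L]$. For $j\ge1$ we obtain
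\[\Ext^j(V,\St_a)\cong\Ext^{j+1}(V,J)\cong\Ext^{j+2}(V,\St_a).\]
These groups vanish for large $j$, hence for all $j\ge1$. So $E(V,\St_a)=\dim\Hom(V,\St_a)>0$, and $d_a\in\Q$.

The same argument gives $d_b\in\Q$. Finally, \eqref{euler} for $V=\varepsilon_\fs\cH(G)e_K$ with $\pi_z^K\ne0$ gives $m\in\Q$.
\end{proof}

\subsection{The parameters}

\begin{proof}[Proof of Theorem \ref{rational}(1)]
Put $q_1=ab$ and $q_0=a/b$. Let $R_a$ and $R_b$ be the residues of $\mu(z)\,dz/z$ at $a^{-1}$ and $-b^{-1}$. From \eqref{mu} we compute $\mu(0)=abc$ and
\begin{equation}\label{res}
\frac{R_a}{\mu(0)}=-\frac{q_0q_1-1}{(1+q_0)(1+q_1)},\qquad
\frac{R_b}{\mu(0)}=-\frac{q_1-q_0}{(1+q_0)(1+q_1)}.
\end{equation}

Choose $K$ with $\rho^{K\cap L}\ne0$, and apply \eqref{planch} to $f=\varepsilon_\fs[y^n]$. Since $y\in G^0$, the traces of $f$ are invariant under twisting. Since $\varepsilon_\fs e_K$ has compact support, $f(1)=0$ for large $n$. By (H2), up to the common factor $\delta_Q^{1/2}(y^n)\dim\rho^{K\cap L}$, the traces on $\pi_z$, $\St_a$ and $\St_b$ are $z^{en}+z^{-en}$, $a^{-en}$ and $b^{-en}$. The residue theorem and the symmetry $\mu(z)=\mu(z^{-1})$ give
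\[(2R_a+d_a)\,a^{-en}+(2R_b+d_b)\,b^{-en}=0\qquad(n\gg0).\]
If $a\ne b$, both coefficients vanish. If $a=b$, then $R_a=R_b$ by \eqref{res}, and $4R_a=-d_a-d_b$. In either case $R_a$ and $R_b$ are rational by Lemma \ref{masses}, and so is $\mu(0)=m-R_a-R_b$. Now \eqref{res} gives
\[\frac2{1+q_1}=1+\frac{R_a+R_b}{\mu(0)},\qquad\frac2{1+q_0}=1+\frac{R_a-R_b}{\mu(0)}.\]
Hence $q_0$ and $q_1$ are positive rational numbers.

Let $\ell\ne p$ be a prime, and extend the $\ell$-adic valuation of $\Q$ to a valuation $v$ of $\C$. Suppose that $a>1$. By (R2), the representations $\St_a$ and $J$ each have a single slope, and these take the values $-e\,v(a)$ and $e\,v(a)$ at $y$. Both slopes are antidominant by Theorem \ref{slope}(1). An antidominant element is non-positive at $y$, because $y$ is a non-negative combination of simple coroots. So $v(a)=0$, and likewise $v(b)=0$. Thus no prime other than $p$ occurs in $q_0$ or $q_1$.
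\end{proof}

\begin{proposition}\label{cgauge}
Choose a total order on the $\Q$-vector space $\C^\times/\U$, compatible with its group law. Then the projection $v:\C^\times\to\C^\times/\U$ is a gauge.
\end{proposition}

\begin{proof}
Over $\C$, (G1) follows from the uniqueness of the cuspidal support. In (G2), $\tau$ is a constituent of $i_Q\rho$, with $Q=LN$ maximal and $\rho$ supercuspidal of slope $\nu$.

If $i_Q\rho$ is irreducible, then \eqref{geom} shows that $w_0\nu$ is also a slope of $\tau$, where $w_0$ is the longest element of $W$. So $\nu=w_0\nu$ is both dominant and antidominant, and $\nu\in\fa_G$.

If $i_Q\rho$ is reducible, we claim that $\omega_\rho$ sends $Y_L\cap G^0$ into $\U$, which again gives $\nu\in\fa_G$. In case (R1) its values are $\pm1$. In case (R2) a power of each value is a power of $a$ or of $b$, and $a,b\in\U$ by Theorem \ref{rational}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}(2)]
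Apply Corollary \ref{prim}(1) to this gauge. The central character of the cuspidal support $(L,\rho)$ sends $Y_L$ into $\U$, and $Y_L$ is cocompact in the center of $L$.
\end{proof}

\section{The components of the Lafforgue variety}

\subsection{Induced families}

Let $\sigma$ be any irreducible representation of a Levi subgroup $M$ over $k$. Let $\Omega$ be an algebraic closure of the fraction field $k(\Lambda_M)$ of $k[\Lambda_M]$, and let $\eta\in X(M)(\Omega)$ be the tautological character.

Given a parabolic subgroup $P$ with Levi factor $M$, we may choose the positive roots so that $P$ is standard. Extending a monomial valuation of $k(\Lambda_M)$, we find a valuation $v$ of $\Omega$, trivial on $k$, such that $\lambda=v\circ\eta$ is antidominant and kills only the coroots of $M$. We say that $v$ is \emph{adapted} to $P$. The exponents of $\sigma$ take values in $k^\times$, so $\Sl(\sigma\eta)=\{\lambda\}$.

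\begin{lemma}\label{generic}
The representation $i_P(\sigma\eta)$ is irreducible, and its isomorphism class does not depend on $P$.
\end{lemma}

\begin{proof}
Irreducibility is Theorem \ref{slope}(2) for an adapted valuation. Let $P'$ be another choice, keep $v$ adapted to $P$, and pick $u\in W$ with $uP'$ standard. Then $\pi'=i_{P'}(\sigma\eta)\cong i_{uP'}(u(\sigma\eta))$ is irreducible with $\lambda_{\pi'}=\lambda$. Lemma \ref{piece} with $w=u^{-1}$ gives $(r_P\pi')_\lambda\cong\sigma\eta$. So $\pi'\cong i_P(\sigma\eta)$ by Theorem \ref{slope}(2).
\end{proof}

Now let $\mathcal I$ be the representation $i_P(\sigma\eta)$ formed over the ring $k[\Lambda_M]$. It is torsion-free with irreducible generic fiber, so it lies in a single depth $r$. The module $\mathcal I^K$ is a direct sum, indexed by $P\backslash G/K$, of invariants of open pro-$p$ subgroups of $M$ in $\sigma\otimes k[\Lambda_M]$. It is therefore free, of some rank $d$. In this decomposition, $\cH_K$ acts by matrices with entries in the Hecke algebra of $M$. By \eqref{coset}, its traces lie in $k[\Lambda_\sigma]$.

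The center $Z_r$ acts on $\mathcal I^K$ by scalars, as it does so generically. The trace thus defines a morphism from $X(M)$ to the scheme $\V$ of Section 3. It sends the generic point into $\iLaf^d$, and so gives a morphism
\[\phi_\sigma:X(M)\longrightarrow\Laf^d\subseteq\Laf_{G,k}.\]

\begin{proposition}\label{family}
The morphism $\phi_\sigma$ is finite and independent of $P$. A geometric point $\chi$ is sent into $\iLaf_{G,k}$ if and only if $i_P(\sigma\chi)$ is irreducible, and its image is then this representation.
\end{proposition}

\begin{proof}
Independence follows from Lemma \ref{generic}, and the last assertion from Lemma \ref{traces}. The restriction of $\omega_\sigma\eta$ to $Y_M$ is an exponent of $i_P(\sigma\eta)$. By Lemma \ref{integral}, the ring $k[Y_M]$ is integral over the image of $Z_r\otimes k$. So is $k[\Lambda_M]$, which gives finiteness.
\end{proof}

In particular, the irreducibility of $i_P(\sigma\chi)$ does not depend on $P$, and neither does its class when it is irreducible. This justifies the notation $i_M^G$. The image of $\phi_\sigma$ is $C_\sigma$. It is irreducible, has the same dimension as $X(M)$, and depends only on the inertial class of $(M,\sigma)$.

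\subsection{The irreducible components}

\begin{lemma}\label{unique}
Let $(M,\sigma)$ and $(M',\sigma')$ be primitive data over $k$. Suppose that $i_M^G(\sigma\eta)\cong i_{M'}^G(\sigma'\chi')$ for some $\chi'\in X(M')(\Omega)$. Then there is $w\in W$ with $wM'=M$ and $w(\sigma'\chi')\cong\sigma\eta$. In particular, the two data are in the same inertial class.
\end{lemma}

\begin{proof}
After conjugation, $M$ and $M'$ belong to standard parabolic subgroups $P$ and $P'$. Take $v$ adapted to $P$. Then $\sigma'\chi'$ has the single slope $\lambda'=v\circ\chi'\in\fa_{M'}$, and $w\lambda'=\lambda$ for some $w$ by (G1). Applying Lemma \ref{piece} to both sides gives
\[\sigma\eta\cong i^M_{M\cap wP'}\bigl(w(\sigma'\chi')\bigr).\]
The left side is primitive by Corollary \ref{prim}(2), so $wM'=M$.

Thus $w\sigma'\cong\sigma\chi''$ over $\Omega$ for some $\chi''$. Comparing central characters shows that $\chi''$ sends $Y_M$ into $k^\times$. Hence $\chi''$ takes all its values in $k^\times$, and the isomorphism holds over $k$ by Lemma \ref{traces}.
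\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By density, the generic point of a component of $\Laf_{G,k}$ gives an irreducible representation over an algebraically closed extension of $k$. By induction in stages, it is induced from a primitive datum. By Corollary \ref{prim}(2), it has the form $i_M^G(\sigma\chi)$ with $\sigma$ primitive over $k$. So the component is contained in $C_\sigma$, and equals it.

Suppose that $C_\sigma\subseteq C_{\sigma'}$ for two primitive data. As $\phi_{\sigma'}$ is finite, the point $\phi_\sigma(\eta)$ lifts to some $\chi'\in X(M')(\Omega)$. By Proposition \ref{family} and Lemma \ref{unique}, the data are in the same inertial class. Hence every $C_\sigma$ is a component, and distinct classes give distinct components. The description of the points is Proposition \ref{family}.
\end{proof}

\begin{corollary}
In each depth there are finitely many primitive representations up to unramified twist. The dimension of $\Laf_{G,k}$ at an irreducible representation $\pi$ is the largest value of $\dim X(M)$ over the Levi subgroups $M$ from which $\pi$ is induced, including $M=G$.
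\end{corollary}

\begin{proof}
The part of $\Laf_{G,k}$ of a given depth has finite type over $k$, so it has finitely many components. Any way of inducing $\pi$ can be refined to a primitive datum.
\end{proof}

\subsection{The normalization}

Let $(M,\sigma)$ be a primitive datum and put $\pi=i_M^G(\sigma\eta)$. In positive characteristic, identifying the function field of $C_\sigma$ requires a separability argument.

\begin{proposition}\label{field}
The function field $E$ of $C_\sigma$ is $k(\Lambda_\sigma)^{W_\sigma}$.
\end{proposition}

\begin{proof}
The field $E$ is generated over $k$ by the traces of $\pi$, because $\zeta_\pi(z)=\tr\pi(zf)/\tr\pi(f)$ for a suitable $f$. These traces lie in $k[\Lambda_\sigma]$. They are invariant under $W_\sigma$, since $\pi\cong i_M^G(w(\sigma\eta))$. So $E\subseteq k(\Lambda_\sigma)^{W_\sigma}$. Also, $\Omega$ is algebraic over $E$ by Proposition \ref{family}.

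Let $E^s$ be the separable closure of $E$ in $\Omega$. The generic point of $C_\sigma$ gives a central simple quotient of $\cH_r\otimes_{Z_r}E$, which splits over $E^s$. Hence $\pi$ has a model over $E^s$, and so does $r_P\pi$. On this model, $E^s[Y_M]$ acts through a finite-dimensional commutative algebra $D$. For $v$ adapted to $P$, the summand $(r_P\pi)_\lambda\cong\sigma\eta$ is cut out by an idempotent of $D\otimes_{E^s}\Omega$. This idempotent lies in $D$, because $\Omega/E^s$ is purely inseparable. So the traces of $\sigma\eta$ lie in $E^s$, and \eqref{coset} gives $k(\Lambda_\sigma)\subseteq E^s$.

Finally, let $\gamma$ be an automorphism of $\Omega$ over $E$. The points $\eta$ and $\gamma\circ\eta$ have the same image under $\phi_\sigma$. By Lemmas \ref{unique} and \ref{twists}, their images in $T_\sigma(\Omega)$ are conjugate under $W_\sigma$. So $\gamma$ fixes $k(\Lambda_\sigma)^{W_\sigma}$. This field is separable over $E$, and therefore equals $E$.
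\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Put $\OO=k$ for (2), and $\OO=\Zbar$ with $k=\overline\Q$ for (3). Twist $\sigma$ so that $\omega_\sigma$ has finite order. Let $B\subseteq\Omega$ be the $\OO$-algebra generated by $\zeta_\pi(Z_r)$ and the traces of $\cH_r$ on $\pi$. It is the ring of functions on the reduced closure of $C_\sigma$ in $\Laf_{G,\OO}$, and its fraction field is $E$.

We claim that $B$ and $\OO[\Lambda_M]$ have the same integral closure in $\Omega$. The character $\omega_\sigma\eta$ gives an exponent of $\pi$, so $\OO[\Lambda_M]$ is integral over $B$ by Lemma \ref{integral}. Conversely, let $v$ be a valuation of $\Omega$ that is non-negative on $\OO[\Lambda_M]$. Then $v(p)=0$ and $v\circ\eta=0$. By Corollary \ref{prim} and (G1), we have $\Sl(\pi)=\{0\}$. By Lemma \ref{integral}, $v$ is non-negative on $\zeta_\pi(Z_r)$. It is then non-negative on the traces, which are integral over that ring. The claim follows.

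The ring $\OO[\Lambda_\sigma]$ is normal and $\OO[\Lambda_M]$ is integral over it. So $\OO[\Lambda_\sigma]$ is the integral closure of $B$ in $k(\Lambda_\sigma)$, and in particular it is stable under $W_\sigma$. By Proposition \ref{field}, the integral closure of $B$ in $E$ is $\OO[\Lambda_\sigma]^{W_\sigma}$. With Lemma \ref{twists}, this proves (2) and the first assertion of (3).

By flat base change, the generic fiber of $\Laf_{G,\Zbar}$ is $\Laf_{G,\overline\Q}$. A component that misses this fiber lies over a closed point, with residue field $\overline{\mathbb F}_\ell$. Its generic point belongs to $\iLaf_{G,\Zbar}$, whose formation commutes with base change. So it is a component of $\Laf_{G,\overline{\mathbb F}_\ell}$. In a fixed depth, $\Laf_{G,\Zp}$ has finite type, and so becomes flat after inverting some positive integer. Only the prime divisors of this integer can occur as $\ell$.
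\end{proof}

\begin{example}
For $G=\GL_n(F)$, a primitive datum is an unordered list of primitive representations of general linear groups. If the distinct twist classes in the list have multiplicities $m_1,\dots,m_s$, then
\[T_\sigma/W_\sigma\cong\prod_j\operatorname{Sym}^{m_j}\mathbb G_m.\]
So the normalization of $\Laf_{G,k}$ is smooth, in every characteristic different from $p$. Its fiber over $\pi$ is the set of factorizations of $\pi$ into primitive representations.

In the complex Iwahori block of $\GL_2(F)$ there are three classes: the trivial character of the torus, the trivial representation, and the Steinberg representation. They give the surface and the two curves found in \cite[\S5.2]{Psa}.
\end{example}

\section{Irreducibility of induced representations}

Call a subgroup $U\subseteq\Omega^\times$ \emph{saturated} if it is an intersection of kernels of gauges. Then $\Omega^\times/U$ is a $\Q$-vector space. By Proposition \ref{valgauge}, $k^\times$ is saturated for every algebraically closed subfield $k\subseteq\Omega$. By Proposition \ref{cgauge}, so is $\U\subset\C^\times$.

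\begin{proposition}\label{reduce}
Let $U$ be saturated, and let $\sigma$ be an irreducible representation of $M$ over $\Omega$ whose exponents take values in $U$. Given $\chi\in X(M)(\Omega)$, let $L\supseteq M$ be the Levi subgroup whose roots are the $\alpha$ with $\chi(\alpha^\vee(\varpi))\in U$. Then $i_M^G(\sigma\chi)$ is irreducible if and only if $i_M^L(\sigma\chi)$ is.
\end{proposition}

\begin{proof}
The coroots in question are those lying in a subspace of $Y\otimes\Q$, so $L$ exists. We argue by induction on the semisimple rank, and may assume that $L\ne G$.

There is a gauge $v$, trivial on $U$, such that $\lambda=v\circ\chi$ is nonzero on some coroot. The coroots killed by $\lambda$ define a proper Levi subgroup $M'\supseteq L$. After conjugation, $\lambda$ is antidominant and $M$ is standard. If $i_M^{M'}(\sigma\chi)$ is irreducible, then its only slope is $\lambda$ by (G1), and $i_M^G(\sigma\chi)$ is irreducible by Theorem \ref{slope}(2). The converse follows from exactness. We conclude by the induction hypothesis for $M'$.
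\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
By Proposition \ref{family}, $\Red(\sigma)$ is the preimage under $\phi_\sigma$ of the complement of $\iLaf_{G,k}$. So it is closed.

Let $\Omega\supseteq k$, and let $U\subseteq\Omega^\times$ be saturated and contain the values of the exponents of $\sigma$. Take an $\Omega$-point $\chi$ of $\Red(\sigma)$, and let $L$ be as in Proposition \ref{reduce}. Then $i_M^L(\sigma\chi)$ is reducible. Hence $L\ne M$, and the whole coset $\chi X(L)$ lies in $\Red(\sigma)$. The class of $\chi$ in $\Hom(\Lambda_M,\Omega^\times/U)$ kills the coroots of $L$, so it factors through the lattice $\Lambda_L$. Lifting it to an element of $X(L)(\Omega)$, we find a $U$-valued $\chi_0$ with
\begin{equation}\label{cosetred}
\chi\in\chi_0X(L)\subseteq\Red(\sigma).
\end{equation}

Take $U=k^\times$, and let $\chi$ be a geometric generic point of an irreducible component of $\Red(\sigma)$. The coset $\chi_0X(L)$ is closed, irreducible and defined over $k$. By \eqref{cosetred} it equals that component. This proves the first assertion.

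Now let $k=\Omega=\C$, and let $\sigma$ be primitive with $\omega_\sigma$ of finite order. By Corollary \ref{prim}(1) and Proposition \ref{cgauge}, we may take $U=\U$. Then \eqref{cosetred} exhibits $\Red(\sigma)$ as a countable union of cosets with $\U$-valued $\chi_0$. An irreducible complex variety is not a countable union of proper closed subvarieties, so each component is one of these cosets. The last assertion is Proposition \ref{reduce} with $L=M$.
\end{proof}

\end{document}
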